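\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{comm}{Comment}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathcal X}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title{Nonlocal Fisher-KPP equations with almost periodic dependence:\\ the threshold, the critical case, and spreading}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We study Fisher-KPP equations with nonlocal dispersal in almost periodic media, on a bounded domain or on $\R^N$. Onyido and Shen proved persistence when a generalized principal eigenvalue is positive and extinction when the top Lyapunov exponent is negative, and asked whether the two numbers agree. We prove that they do. We then show that the expected extinction at the threshold is false. On a bounded domain, critical solutions vanish in time average but need not converge to zero. On $\R^N$, they can stay bounded away from zero outside a set of arbitrarily small density. We also determine the spreading speeds and the spreading set in space-time almost periodic media, in every dimension and without symmetry or decay assumptions on the kernel.

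\section{Introduction}

The subject of this paper is the long time behavior of nonnegative solutions of
\begin{equation}\label{eq}
u_t=Ku+uf(t,x,u),\quad x\in\bar D,\qquad (Ku)(t,x)=\int_D\kappa(y-x)u(t,y)\,dy .
\end{equation}
Here $D$ is either a bounded connected open subset of $\R^N$ or $\R^N$ itself. We make the following assumptions.

\medskip
\noindent{\bf (H1)} {\it $\kappa\ge0$, $\int_{\R^N}\kappa=1$, and $\kappa$ has a positive lower bound near the origin. If $D$ is bounded, so is $\kappa$.}

\medskip
\noindent{\bf (H2)} {\it For every $M$, the functions $f$ and $f_u$ are bounded and uniformly continuous on $\R\times\bar D\times[0,M]$, and $f$ is almost periodic uniformly for $u\in[0,M]$ (Definition \ref{ap}). There is $M_0>0$ with $f+1<0$ for $u\ge M_0$, and $\sup_{t,x}f_u(t,x,u)<0$ for every $u\ge0$.}
\medskip

Equation \eqref{eq} models a population with long range dispersal. Suitable choices of $f$ give the nonlocal Dirichlet and Neumann problems. Onyido and Shen \cite{OS2} studied \eqref{eq} under (H2) for $C^1$ kernels with exponential decay. Their criteria are stated in terms of the linearization
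\begin{equation}\label{lin}
u_t=Ku+a(t,x)u,\qquad a(t,x)=f(t,x,0),
\end{equation}
so we begin with its spectral theory.

\subsection{Principal spectral theory of \eqref{lin}}

Let $X$ and $\X$ be the spaces of bounded uniformly continuous functions on $\bar D$ and $\R\times\bar D$, with the supremum norm. The superscript $+$ marks their nonnegative elements, and $++$ marks those with positive infimum, which we call \emph{strictly positive}. If $\Psi(t,s;a)$ is the solution operator of \eqref{lin} on $X$, the \emph{top Lyapunov exponents} are
$$
\lambda_{PL}(a)=\limsup_{t-s\to\infty}\frac{\ln\|\Psi(t,s;a)\|}{t-s},\qquad
\lambda'_{PL}(a)=\liminf_{t-s\to\infty}\frac{\ln\|\Psi(t,s;a)\|}{t-s}.
$$
Put $L\phi=L(a)\phi=-\phi_t+K\phi+a\phi$. The \emph{generalized principal eigenvalues} are
\begin{align*}
\lambda_{PE}(a)&=\sup\{\mu: L\phi\ge\mu\phi\text{ for some }\phi\in\X^+\text{ with }\textstyle\inf_t\phi(t,\cdot)\not\equiv0\},\\
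\lambda'_{PE}(a)&=\inf\{\mu: L\phi\le\mu\phi\text{ for some }\phi\in\X^{++}\}.
\end{align*}
Test functions and sub- and supersolutions are always continuous, and locally absolutely continuous in $t$. Their inequalities hold for every $x$ and a.e.\ $t$. We write $\lambda_{PE}(a,D)$ when the domain matters.

It is proved in \cite{OS1} that $\lambda_{PE}\le\lambda'_{PE}=\lambda_{PL}=\lambda'_{PL}$ for almost periodic $a$, with equality if $a$ is a uniform limit of periodic functions. By the main theorems of \cite{OS2}, equation \eqref{eq} has a strictly positive almost periodic solution exactly when $\lambda_{PE}>0$, this solution is unique and attracts $X^{++}$, and all solutions vanish if $\lambda_{PL}<0$. Three questions remain.
\begin{enumerate}
\item Is $\lambda_{PE}=\lambda'_{PE}$ for every almost periodic $a$ \cite[Remark 1.1]{OS2}?
\item What happens when $\lambda_{PE}\le0\le\lambda_{PL}$?
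\item How fast do compactly supported or front-like data spread \cite[Comment 1.5]{OS2}?
\end{enumerate}

\subsection{Main results}

We assume (H1) throughout, and (H2) in all statements about \eqref{eq}. The solution of \eqref{eq} that equals $u_0\in X^+$ at time $s$ is denoted by $u(t,x;s,u_0)$.

\begin{theorem}\label{T1}
Let $a\in\X$. If $D=\R^N$, assume that $a$ is almost periodic in $x$.
\begin{itemize}
\item[(a)] (Arbitrary time dependence) $\lambda_{PE}(a)=\lambda'_{PL}(a)$ and $\lambda'_{PE}(a)=\lambda_{PL}(a)$. Both eigenvalues are unchanged if only test functions in $\X^{++}$ that are $C^1$ in $t$ are admitted.
\item[(b)] (Almost periodic time dependence) If $a$ is also almost periodic in $t$, the four numbers have a common value, denoted by $\lambda(a)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{T2}
Let $a=f(\cdot,\cdot,0)$.
\begin{itemize}
\item[(a)] (Persistence) If $\lambda(a)>0$, then \eqref{eq} has exactly one strictly positive bounded entire solution $u^*$, and $u^*$ is almost periodic. For each $u_0\in X^{++}$ there are $C,\beta>0$ with
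$$\|u(t,\cdot;s,u_0)-u^*(t,\cdot)\|\le Ce^{-\beta(t-s)}\quad\text{whenever } t\ge s.$$
If $D$ is bounded, this holds for each $u_0\in X^+\setminus\{0\}$.
\item[(b)] (Extinction) If $\lambda(a)<0$, all solutions with $u_0\in X^+$ tend to zero exponentially in $X$.
\item[(c)] (Critical case) If $\lambda(a)=0$, the only nonnegative almost periodic solution is $0$. If moreover $D$ is bounded, then for each $u_0\in X^+$,
$$\lim_{T\to\infty}\ \sup_{t\ge s,\ x\in\bar D}\ \frac1T\int_t^{t+T}u(\tau,x;s,u_0)\,d\tau=0 .$$
\end{itemize}
\end{theorem}

Now let $D=\R^N$. For $p\in\R^N$ put $\kappa_p(z)=\kappa(z)e^{-p\cdot z}$. If $\kappa_p$ is integrable, let $H(p)=H(p;a)$ be the number $\lambda(a)$ for the kernel $\kappa_p$. (The proof of Theorem \ref{T1} allows any finite mass.) Otherwise let $H(p)=+\infty$. Define
$$
\mathcal S=\{v\in\R^N: p\cdot v\le H(p)\ \text{for all }p\},\qquad
c^*(\xi)=\inf_{\mu>0}\frac{H(\mu\xi)}{\mu}\quad(|\xi|=1).
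$$
We say that $\kappa$ has an \emph{exponential moment} if $\int\kappa(z)e^{A|z|}dz<\infty$ for some $A>0$.

\begin{theorem}\label{T3}
Let $D=\R^N$ and $a=f(\cdot,\cdot,0)$. In (b) and (c) assume $\lambda(a)>0$ and write $u=u(\cdot,\cdot;s,u_0)$. The limits there are uniform in $s$.
\begin{itemize}
\item[(a)] (Large balls) $\lim_{R\to\infty}\lambda_{PE}(a,B_R)=\min_pH(p)$.
\item[(b)] (Spreading set) $\mathcal S$ is closed and convex, with nonempty interior. If $u_0\in X^+\setminus\{0\}$ and $Q\subset\operatorname{int}\mathcal S$ is compact, then
$$\lim_{t\to\infty}\sup_{x\in tQ}|u(s+t,x)-u^*(s+t,x)|=0 .$$
If $u_0$ has compact support and $Q$ is compact and disjoint from $\mathcal S$, then
$$\lim_{t\to\infty}\sup_{x\in tQ}u(s+t,x)=0 .$$
If $\kappa$ has an exponential moment, then $\mathcal S$ is bounded and the last limit holds for all closed $Q$ disjoint from $\mathcal S$.
\item[(c)] (Spreading speeds) Suppose that $u_0\in X^+$ vanishes for large $x\cdot\xi$ and that $\liminf_{x\cdot\xi\to-\infty}u_0>0$. Then, as $t\to\infty$,
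$$\sup_{x\cdot\xi\le ct}|u-u^*|(s+t,x)\to0\ \text{ if }c<c^*(\xi),\qquad
\sup_{x\cdot\xi\ge ct}u(s+t,x)\to0\ \text{ if }c>c^*(\xi).$$
\end{itemize}
\end{theorem}

One would expect extinction whenever $\lambda(a)\le0$. The last theorem disproves this. It shows that neither the time average nor the boundedness of $D$ can be dropped from Theorem \ref{T2}(c).

\begin{theorem}\label{T4}
Consider $f=a(t,x)-u$.
\begin{itemize}
\item[(a)] (Recurrence at the threshold) For every $D$ and $\kappa$ there is an almost periodic $a$ with $\lambda(a)=0$ such that $\limsup_{t\to\infty}\inf_{x}u(t,x;0,u_0)>0$ for all $u_0\in X^{++}$.
\item[(b)] (Persistence in mean at the threshold) Let $D=\R^N$, let $\kappa$ have an exponential moment, and let $\e>0$. There are an almost periodic $a=a(t,x_1)$ with $\lambda(a)=0$ and a Borel set $E\subset\R^2$, of upper density at most $\e$ on every horizontal or vertical half-line, such that
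$$\inf\{u(t,x;0,u_0):\ t\ge0,\ (t,x_1)\notin E\}>0\quad\text{for all }u_0\in X^{++}.$$
\end{itemize}
\end{theorem}

\subsection{Comments on the main results}

\begin{comm}[Earlier results on the threshold]
For the kernels of \cite{OS2}, the new content of Theorem \ref{T1}(b) is $\lambda_{PE}\ge\lambda_{PL}$. Given this inequality, Theorem \ref{T2}(b) and the qualitative part of Theorem \ref{T2}(a) for $u_0\in X^{++}$ are due to \cite{OS2}. Liang and Zhou \cite{LZ} treated generalized principal eigenvalues for time independent almost periodic media on the line. For parabolic operators on bounded domains with general time dependence, see \cite{BNR}.
\end{comm}

\begin{comm}[Earlier results on spreading]
For nonlocal dispersal, spreading speeds were obtained in periodic media in \cite{SZ,RSZ}, and in one-dimensional time independent almost periodic media in \cite{LZ}. Guo, Li and Liu \cite{GLL} describe the spreading set for asymmetric kernels in homogeneous media. Vo and Xin \cite{VX} prove the analogue of Theorem \ref{T3}(a), and a formula for speeds along rays, for time independent periodic systems. For local diffusion in almost periodic media, see \cite{BN}.

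If $\min H>0$, then $0\in\operatorname{int}\mathcal S$, and Theorem \ref{T3} gives the Freidlin--G\"artner speed $\inf_{\xi\cdot e>0}c^*(\xi)/(\xi\cdot e)$ in the direction $e$. If $\min H<0<\lambda(a)$, a compactly supported population survives but leaves every bounded set. We make no claim about velocities on $\partial\mathcal S$.
\end{comm}

\begin{comm}[The critical case]
For time independent equations on bounded domains, critical solutions die out; see \cite{BCV,WZ}. The mechanism of Theorem \ref{T4}(a), an almost periodic function of mean zero with an unbounded primitive, is familiar from the theory of pinched attractors \cite{CLOS}. By Theorem \ref{T2}(c), it cannot produce a positive mean density. Theorem \ref{T4}(b) uses a different mechanism. We insert infinitely many families of sparse unfavorable strips, each moving at a spreading speed of the preceding medium. They drive $\lambda$ to zero but hardly reduce the population between them.
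\end{comm}

\begin{comm}[Methods]
Theorem \ref{T1} rests on a Harnack inequality with subexponential loss (Lemma \ref{harnack}). Comparing a solution with its translates by almost periods is a standard idea in homogenization \cite{Is}. Lemma \ref{mod} is a form of Evans' perturbed test function method \cite{Ev}. Formula \eqref{gbar} is the usual expression for a one-dimensional effective Hamiltonian; compare the large period limits in \cite{HNR,VX}.
\end{comm}

Section 2 contains preliminary material. Theorems \ref{T1}--\ref{T4} are proved in Sections 3--6, in this order.

\section{Preliminary}

This section fixes the meaning of almost periodicity and collects the comparison tools used later.

\subsection{Almost periodic functions}

\begin{definition}\label{ap}
A function $g\in\X$ is \emph{almost periodic in $t$} if $\{\tau:\|g(\cdot+\tau,\cdot)-g\|\le\e\}$ is relatively dense in $\R$ for each $\e>0$. For $D=\R^N$, almost periodicity in $x$ is defined in the same way with shifts in $\R^N$. \emph{Almost periodic} means almost periodic in $t$ and, if $D=\R^N$, also in $x$. For $f$, the supremum is also taken over $u\in[0,M]$.
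\end{definition}

Thus almost periods are uniform in the remaining variables, as in the proofs of \cite{OS2}. For $D=\R^N$ this is Bohr almost periodicity on $\R^{1+N}$. Sums and uniform limits of almost periodic functions are almost periodic.

\subsection{Comparison principle}

\begin{proposition}\label{comp}
Let $z$ be continuous and bounded above on $[s,T]\times\bar D$, and absolutely continuous in $t$. If $z(s,\cdot)\le0$ and $z_t\le Kz_++Cz$ wherever $z>0$, then $z\le0$.
\end{proposition}

\begin{proof}
We have $\|z_+(t)\|\le(\|\kappa\|_1+|C|)\int_s^t\|z_+(\tau)\|d\tau$. Apply Gronwall's inequality.
\end{proof}

Hence sub- and supersolutions of \eqref{eq} or \eqref{lin} stay ordered. In particular, for $u_0\in X^+$ and $0\le\theta\le1$ we have $0\le u(\cdot;s,u_0)\le\max\{M_0,\|u_0\|\}$ and
\begin{equation}\label{basic}
u(\cdot;s,\theta u_0)\ge\theta u(\cdot;s,u_0),\qquad
\Psi(t,s;a)u_0\le e^{\|a-b\|(t-s)}\Psi(t,s;b)u_0 .
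\end{equation}
Also $|Ku(x)-Ku(x')|\le\|u\|\,\|\kappa(\cdot-x)-\kappa(\cdot-x')\|_1$. By Gronwall's inequality, the solutions of \eqref{eq} or \eqref{lin} with a given constant initial value are therefore uniformly equicontinuous in $x$ for $s\in\R$ and $0\le t-s\le T$.

The next lemma is a variant of \cite[Proposition 2.5]{OS2}.

\begin{lemma}\label{pos}
Let $\Omega=D$ if $D$ is bounded, and let $\Omega$ be a ball of radius $R$ if $D=\R^N$. If $u\ge0$ and $u_t\ge Ku-mu$ on $[t,t+1]$, then
$$\min_{\bar\Omega}u(t+1,\cdot)\ge c\int_\Omega u(t,y)\,dy,$$
where $c>0$ depends only on $\kappa$, $m$, and $D$ or $R$.
\end{lemma}

\begin{proof}
Take a bounded continuous kernel $0\le k\le\kappa$ with $k(0)>0$. Let $K_0$ be its operator on $\Omega$, and let $k_n(x,y)$ be the kernel of $K_0^n$. Iterating the integrated inequality gives $u(t+1)\ge e^{-m}e^{K_0}u(t)$ on $\bar\Omega$. Any $x,y\in\bar\Omega$ are joined by a finite chain of arbitrarily short steps through points of $\Omega$, so $k_n(x,y)>0$ for some $n$. The continuous function $\sum_{n\ge1}k_n/n!$ thus has a positive minimum on $\bar\Omega\times\bar\Omega$.
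\end{proof}

\subsection{Stability of solutions bounded away from zero}

By (H2), on each bounded range of $u\ge0$ we have $f_u\le-\gamma$ for some $\gamma>0$. The following lemma is a quantitative form of the part metric argument of \cite{OS2}.

\begin{lemma}\label{stab}
Fix $f$ and $0<\delta<M$. Let $u,w:[s,t]\times\bar D\to[0,M]$, where $w$ is a subsolution of \eqref{eq}. The constants $C,\beta,R$ below do not depend on $u,w,s,t,x_0$.
\begin{itemize}
\item[(1)] There are $C,\beta>0$ such that, if $u\ge\delta$ and $u_t\ge Ku+u(f(\cdot,\cdot,u)-\e)$ for some $\e\ge0$, then $w(t,\cdot)\le u(t,\cdot)+C(\e+e^{-\beta(t-s)})$.
\item[(2)] Let $D=\R^N$ and $\theta>0$. There is $R$ such that, if $t-s\ge R$ and on $[t-R,t]\times B_R(x_0)$ we have $u\ge\delta$ and $u_t\ge Ku+uf(\cdot,\cdot,u)$, then $w(t,x_0)\le u(t,x_0)+\theta$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $M'=M(2+M/\delta)$, let $f_u\le-\gamma$ on $[0,M']$, and put $\beta=\gamma\delta$.

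(1) Taking $C\ge M/\beta$, we may assume $\e\le\beta$. Set $\Theta(\tau)=1+\e/\beta+(M/\delta)e^{-\beta(\tau-s)}$. Then
$$
(\Theta u)_t-K(\Theta u)-\Theta uf(\cdot,\cdot,\Theta u)\ge u\big[\Theta'+\Theta(\beta(\Theta-1)-\e)\big]=u(1-\Theta)\Theta'\ge0 .
$$
Since $\Theta u\ge M\ge w$ at time $s$, we get $w\le\Theta u$, which proves (1).

(2) Choose $T$ with $(M^2/\delta)e^{-\beta T}\le\theta/2$. Take $R\ge T$, replace $s$ by $t-T$, and use $\Theta$ with $\e=0$. The function $z=w-\Theta u$ is at most $M$. For $x\in B_R(x_0)$ it satisfies $z(s,x)\le0$ and $z_t\le Kz+C_1|z|$, where $C_1$ is a Lipschitz constant of $u\mapsto uf$ on $[0,M']$. Put
$$\rho(x)=\min\{|x|/R,1\},\qquad \eta_R=\int\kappa\rho,\qquad \bar z=Me^{(C_1+2)(\tau-s)}\big(\rho(x-x_0)+\eta_R\big).$$
Since $\rho$ is subadditive, $K\bar z\le2\bar z$. Moreover $z\le\bar z$ at time $s$ and outside $B_R(x_0)$. Proposition \ref{comp}, applied to $z-\bar z$, gives $z(t,x_0)\le Me^{(C_1+2)T}\eta_R$. This is at most $\theta/2$ for large $R$, because $\eta_R\to0$.
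\end{proof}

\section{Generalized principal eigenvalues and top Lyapunov exponents}

In this section we prove Theorem \ref{T1}, and $a$ is as in that theorem. Put $m=\|a\|+\|\kappa\|_1$ and $W(t,\cdot;s)=\Psi(t,s;a)1$. Then $\|\Psi(t,s;a)\|=\sup_xW(t,x;s)$ and $e^{-m(t-s)}\le W\le e^{m(t-s)}$. We start with the key lemma.

\begin{lemma}\label{harnack}
For each $\e>0$ there is $C_\e$ such that
$$\sup_xW(t,x;s)\le C_\e e^{\e(t-s)}\inf_xW(t,x;s)\quad\text{whenever }t\ge s.$$
\end{lemma}

\begin{proof}
We omit $s$ from the notation; no constant depends on it. The claim is clear for $t-s\le1$.

\smallskip
\noindent{\bf Case 1.} $D=\R^N$. Let $\Pi=\{y:\|a(\cdot,\cdot+y)-a\|\le\e\}$. By uniform continuity, $\Pi$ contains a ball of fixed radius around each $\e/2$-almost period. So there are $R,\nu>0$ such that $|\Pi\cap B|\ge\nu$ for every ball $B$ of radius $R$. By \eqref{basic},
$$W(t,x+y)\ge e^{-\e(t-s)}W(t,x)\qquad(y\in\Pi).$$
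Hence $\int_BW(t,\cdot)\ge\nu e^{-\e(t-s)}\sup W(t,\cdot)$ for every such ball. Lemma \ref{pos} now yields
$$\inf W(t+1,\cdot)\ge c\nu e^{-\e(t-s)}\sup W(t,\cdot)\ge c\nu e^{-m}e^{-\e(t-s)}\sup W(t+1,\cdot).$$

\noindent{\bf Case 2.} $D$ is bounded. The mass $I(t)=\int_DW(t,\cdot)$ satisfies $I'\le mI$. With Lemma \ref{pos} this gives
\begin{equation}\label{mass}
\inf W(t,\cdot)\ge c_1I(t)\qquad(t\ge s).
\end{equation}
We also have $KW\le\|\kappa\|_\infty I$ and $\min_{\bar D}K1>0$. So there is $c_2\in(0,1]$ with $KW(t,x')\ge c_2KW(t,x)$ for all $t\ge s$ and $x,x'\in\bar D$. Choose $r$ such that $|a(\cdot,x)-a(\cdot,x')|\le\e$ when $|x-x'|<r$. For such pairs, the formula
$$W(t,x)=e^{\int_s^ta(\cdot,x)}+\int_s^te^{\int_\tau^ta(\cdot,x)}KW(\tau,x)\,d\tau$$
shows that $W(t,x')\ge c_2e^{-\e(t-s)}W(t,x)$. Integrate over $x'\in D\cap B_r(x)$. The measure of this set has a positive minimum over $x\in\bar D$, so $I(t)\ge c_3e^{-\e(t-s)}\sup W(t,\cdot)$. Now use \eqref{mass}.
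\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(a) If $L\phi\ge\mu\phi$, then $e^{\mu(t-s)}\phi(t,\cdot)\le\Psi(t,s;a)\phi(s,\cdot)$ by comparison. If $L\phi\le\mu\phi$, the reverse inequality holds. Thus $\lambda_{PE}\le\lambda'_{PL}\le\lambda_{PL}\le\lambda'_{PE}$. For $\mu\in\R$ and $T>0$ define
$$\phi(t,x)=\int_{t-T}^te^{-\mu(t-s)}W(t,x;s)\,ds .$$
By the equicontinuity noted in Section 2.2, $\phi\in\X^{++}$. It is $C^1$ in $t$, and
$$L\phi-\mu\phi=e^{-\mu T}W(t,x;t-T)-1 .$$
If $\mu>\lambda_{PL}$, the right side is everywhere negative for large $T$. If $\mu<\lambda'_{PL}$, it is everywhere positive for large $T$, by Lemma \ref{harnack} with $\e<\lambda'_{PL}-\mu$. This proves (a).

(b) It remains to show $\lambda_{PL}=\lambda'_{PL}$. This is \cite[Theorem 1.1]{OS1} for the kernels considered there, and we include a short proof. Let $n(s,T)=\ln\|\Psi(s+T,s;a)\|$. If $\tau$ is an $\e$-almost period of $a$, then $|n(s+\tau,T)-n(s,T)|\le\e T$ by \eqref{basic}. Also $|n(s+r,T)-n(s,T)|\le2mr$ for $0\le r\le T$. Hence $\sup_sn(s,T)-\inf_sn(s,T)=o(T)$. The function $T\mapsto\sup_sn(s,T)$ is subadditive and locally bounded, so $n(s,T)/T$ converges uniformly in $s$ to a constant.
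\end{proof}

By \eqref{basic} we also have $|\lambda(a)-\lambda(b)|\le\|a-b\|$.

\section{Persistence and extinction}

In this section we use the strictly positive test functions of Theorem \ref{T1} to prove Theorem \ref{T2}.

\begin{proof}[Proof of Theorem \ref{T2}]
(a) Take $\mu>0$ and $\phi\in\X^{++}$ with $L\phi\ge\mu\phi$. For all small $b>0$, $b\phi$ is a subsolution of \eqref{eq}. So for $u_0\in X^{++}$ we have $0<\delta\le u(\cdot;s,u_0)\le M$, with $\delta,M$ independent of $s$. Lemma \ref{stab}(1) gives
$$\|u(t,\cdot;s,M_0)-u(t,\cdot;s',M_0)\|\le Ce^{-\beta(t-s)}\qquad(s'\le s\le t).$$
Hence $u^*=\lim_{s\to-\infty}u(\cdot;s,M_0)$ is a strictly positive bounded entire solution. It is Lipschitz in $t$, and it is the uniform limit of $u(t,x;t-T,M_0)$ as $T\to\infty$. Therefore $u^*\in\X^{++}$.

The same lemma gives exponential attraction and, on letting $s\to-\infty$, uniqueness. Applied to $u^*$ and a translate of $u^*$, it gives
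$$\|u^*(\cdot+\tau,\cdot+y)-u^*\|\le C\sup_{0\le u\le M_0}\|f(\cdot+\tau,\cdot+y,u)-f(\cdot,\cdot,u)\|,$$
where $y=0$ if $D$ is bounded. So $u^*$ is almost periodic. If $D$ is bounded and $u_0\in X^+\setminus\{0\}$, Lemma \ref{pos} bounds $u(s+1,\cdot;s,u_0)$ below by a positive constant independent of $s$, and the argument applies from time $s+1$.

(b) This follows from $u(t,\cdot;s,u_0)\le\Psi(t,s;a)u_0$.

(c) Let $u\not\equiv0$ be a nonnegative almost periodic solution. By almost periodicity there are $R,c>0$ such that for every $(t,x)$, some $t'\in[t-R,t-1]$ satisfies $\int_{D\cap B_R(x)}u(t',\cdot)\ge c$. Lemma \ref{pos} and the bound $u_t\ge-Cu$ give $u\ge\delta>0$. Then $Lu=(a-f(\cdot,\cdot,u))u\ge\gamma\delta u$, so $\lambda(a)>0$. This is a contradiction.

Now let $D$ be bounded, $u=u(\cdot;s,u_0)$, and $I(t)=\int_Du(t,\cdot)$. We proceed in two steps.

\smallskip
\noindent{\bf Step 1.} {\it The time averages of $I$ tend to zero uniformly.} As in \eqref{mass}, $\inf u(t,\cdot)\ge c_1I(t)$ for $t\ge s+1$. For these times $u_t\le Ku+(a-cI(t))u$, where $c=\gamma c_1$. Fix $t_1\ge s+1$ and put $J(t)=\int_{t_1}^tI$. Since $\lambda(a)=0$, comparison gives, for each $\e>0$,
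$$J'(t)=I(t)\le C_\e e^{\e(t-t_1)-cJ(t)} .$$
Integration yields $e^{cJ(t_1+T)}\le1+cC_\e e^{\e T}/\e$. Thus $J(t_1+T)=o(T)$, uniformly in $s$ and $t_1$.

\smallskip
\noindent{\bf Step 2.} {\it The same holds for $u(\cdot,x)$.} Take $\phi\in\X^{++}$ with $\phi\le1$ and $L\phi\le\e\phi$. Then $a-\phi_t/\phi\le\e$, so $z=u/\phi$ satisfies $z_t\le C'_\e I+(\e-\gamma u)z$. Since $uz/(z+\e)\ge u-\e$, we obtain
$$\partial_t\ln(z+\e)\le C'_\e I/\e+\e-\gamma(u-\e).$$
The function $\ln(z+\e)$ is bounded. Average over $[t,t+T]$ and use Step 1. The upper limit of the supremum in (c) is then at most $\e+\e/\gamma$, and $\e$ is arbitrary.
\end{proof}

\section{Spreading sets and spreading speeds}

In this section $D=\R^N$ and $a$ is almost periodic. We prove three lemmas and then Theorem \ref{T3}. Let $L_p$ be the operator $L$ with kernel $\kappa_p$, so that $L(e^{-p\cdot x}\phi)=e^{-p\cdot x}L_p\phi$. Put
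$$\Gamma(v)=\inf_p\,\big(H(p)-p\cdot v\big),\qquad\text{so that}\quad\mathcal S=\{\Gamma\ge0\}.$$
Replacing the kernel by one at $L^1$ distance $\e$ changes $L\phi/\phi$ by at most $\e\sup\phi/\inf\phi$. By Theorem \ref{T1}, $\lambda(a)$ is therefore continuous with respect to the kernel in $L^1$.

\begin{lemma}\label{conv}
$H$ is convex and lower semicontinuous, $H(p)/|p|\to\infty$ as $|p|\to\infty$, and
\begin{equation}\label{Hb}
\int\kappa_p-\|a\|\le H(p)\le\int\kappa_p+\|a\| .
\end{equation}
If $H_n,\Gamma_n$ correspond to the kernel $\kappa1_{B_n}$, then $H_n\uparrow H$ and $\Gamma_n\uparrow\Gamma$ pointwise.
\end{lemma}

\begin{proof}
The test function $1$ gives \eqref{Hb}, and then (H1) gives superlinearity. For convexity we argue as in \cite{LZ}. If $p=(1-\theta)p_0+\theta p_1$ and $\phi=\phi_0^{1-\theta}\phi_1^\theta$, Young's inequality under the integral gives
$$L_p\phi/\phi\le(1-\theta)L_{p_0}\phi_0/\phi_0+\theta L_{p_1}\phi_1/\phi_1 .$$
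So $H$ is convex. Likewise each $H_n$ is finite, convex and superlinear. We have $H_n(p)\uparrow H(p)$ by $L^1$ continuity if $\kappa_p$ is integrable, and by \eqref{Hb} for $H_n$ otherwise. Hence $H$ is lower semicontinuous. If $\mu<\Gamma(v)$, the compact sets $\{p:H_n(p)-p\cdot v\le\mu\}$ decrease and have empty intersection. One of them is empty, so $\Gamma_n(v)\ge\mu$ for large $n$.
\end{proof}

It follows that $\Gamma$ is finite, concave and continuous. By Fenchel--Moreau duality,
\begin{equation}\label{dual}
H(p)=\sup_v\big(\Gamma(v)+p\cdot v\big).
\end{equation}

\begin{lemma}\label{mod}
Suppose $\int\kappa(z)e^{A|z|}dz<\infty$. Let $P\in C^2(\R^N)$ have $|\nabla P|\le A$ and bounded Hessian. Let $v\in\R^N$, $\e>0$, and $h(p)=H(p)-p\cdot v$. Then there are $\sigma,\ell_0>0$ with the following property. For $\ell\ge\ell_0$ and $y\in\R^N$, put $\zeta=(x-vt-y)/\ell$. There are $\phi^\pm\in\X$, $C^1$ in $t$, with $\sigma\le\phi^\pm\le1$, such that $V^\pm=e^{-\ell P(\zeta)}\phi^\pm$ satisfy
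$$LV^-\ge\big(h(\nabla P(\zeta))-\e\big)V^-,\qquad LV^+\le\big(h(\nabla P(\zeta))+\e\big)V^+ .$$
\end{lemma}

\begin{proof}
We construct $V^-$; the other case is symmetric. On $\bar B_A$ the map $p\mapsto\kappa_p\in L^1$ is continuous, and hence so is $H$. By Theorem \ref{T1} and compactness, $\bar B_A$ is covered by finitely many relatively open sets $O_j$, each with a test function $\sigma\le\phi_j\le1$ such that $L_p\phi_j\ge(H(p)-\e/2)\phi_j$ for all $p\in O_j$. Take a smooth partition of unity $\rho_j$ subordinate to this cover and set $\Phi(t,x,p)=\sum_j\rho_j(p)\phi_j(t,x)$. Then
$$L_p\Phi(\cdot,\cdot,p)\ge(H(p)-\e/2)\Phi(\cdot,\cdot,p)\qquad(|p|\le A).$$
Let $\phi^-(t,x)=\Phi(t,x,\nabla P(\zeta))$. With $p=\nabla P(\zeta)$ we compute
\begin{align*}
e^{\ell P(\zeta)}LV^-={}&-\Phi_t+(a-p\cdot v)\Phi+\ell^{-1}\nabla_p\Phi\cdot D^2P(\zeta)v\\
&+\int\kappa(z)e^{-\ell[P(\zeta+z/\ell)-P(\zeta)]}\,\Phi\big(t,x+z,\nabla P(\zeta+z/\ell)\big)\,dz .
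\end{align*}
The integrand differs from $\kappa_p(z)\Phi(t,x+z,p)$ by at most $C\kappa(z)e^{A|z|}\min\{1,(|z|+|z|^2)/\ell\}$. By dominated convergence, the right side equals $(L_p-p\cdot v)\Phi+o(1)$ as $\ell\to\infty$, uniformly in $t,x,y$. Since $\Phi\ge\sigma$, the claim follows.
\end{proof}

\begin{lemma}\label{bump}
Let $v\in\R^N$ and $\mu<\Gamma(v)$. There are $R,\sigma>0$ such that for each $y\in\R^N$ some $Z\in\X^+$ satisfies
$$LZ\ge\mu Z,\qquad \sigma1_{B_1}(x-vt-y)\le Z(t,x)\le1_{B_R}(x-vt-y).$$
\end{lemma}

\begin{proof}
Enlarging the kernel preserves $LZ\ge\mu Z$. So by Lemma \ref{conv} we may assume that $\kappa$ has compact support and mass at most $1$. Put $\e=(\Gamma(v)-\mu)/2$ and $C=1+\|a\|+|\mu|$. Choose $A$ such that $h(p)\ge\Gamma(v)+C$ for $|p|\ge A/2$. Apply Lemma \ref{mod} to $P(\zeta)=A\sqrt{1+|\zeta|^2}$ with a fixed large $\ell\ge1$, and write $V=V^-$. Then $V\le e^{-A|x-vt-y|}$, and $V\ge\sigma_1$ for $|\zeta|\le1$, with $\sigma_1>0$ independent of $y$.

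Set $\theta=\sigma_1\min\{1/2,\e/C\}$ and $Z=(V-\theta)_+$. The bounds on $Z$ are clear. Where $Z=0$, we have $Z_t=0$ for a.e.\ $t$, and so $LZ=KZ\ge0$. Where $V>\theta$,
$$(L-\mu)Z\ge(L-\mu)(V-\theta)\ge\big(h(\nabla P(\zeta))-\mu-\e\big)V-C\theta .$$
If $|\zeta|\le1$, the right side is at least $\e\sigma_1-C\theta\ge0$. If $|\zeta|\ge1$, then $|\nabla P|\ge A/2$, and the right side is at least $C(V-\theta)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(a) If $\mu>H(p)$, take $\phi\in\X^{++}$ with $L_p\phi\le\mu\phi$. The restriction of $e^{-p\cdot x}\phi$ to $\bar B_R$ shows that $\lambda_{PE}(a,B_R)\le\lambda'_{PE}(a,B_R)\le\mu$. If $\mu<\min H=\Gamma(0)$, Lemma \ref{bump} with $v=y=0$ shows that $\lambda_{PE}(a,B_R)\ge\mu$ for large $R$.

(b) By \eqref{dual}, $\sup\Gamma=H(0)>0$. Since $\Gamma$ is concave and continuous, $\mathcal S$ is closed and convex, and $\operatorname{int}\mathcal S=\{\Gamma>0\}\ne\emptyset$.

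\smallskip
\noindent{\bf Step 1.} {\it Upper bound.} Let $\mu>H(p)$ and $u_0\le Ce^{-p\cdot x}$. Comparison with a multiple of $e^{\mu t-p\cdot x}\phi$, where $\phi$ is as in (a), gives
\begin{equation}\label{up}
u(s+t,x)\le C'e^{\mu t-p\cdot x}.
\end{equation}
For compactly supported $u_0$, the solution therefore tends to zero uniformly for $x/t$ in any half-space $\{v:p\cdot v>H(p)+\e\}$ with $\e>0$. Finitely many of these cover a compact set disjoint from $\mathcal S$. If $\kappa$ has an exponential moment, those with $p=\pm Ae_i$ cover the complement of a cube. This gives the last assertion of (b).

\smallskip
\noindent{\bf Step 2.} {\it Lower bound.} Let $\Gamma(v)>0$ and $\delta>0$. There is $\delta'>0$, independent of $s$, $t_0\ge s$ and $x_0$, such that
\begin{equation}\label{leg}
u(t_0,\cdot)\ge\delta\text{ on }B_1(x_0)\ \Longrightarrow\ u(t_0+1+\tau,\cdot)\ge\delta'\text{ on }B_1(x_0+\tau v)\text{ for all }\tau\ge0 .
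\end{equation}
Indeed, take $Z$ from Lemma \ref{bump} with $\mu=\Gamma(v)/2$ and $y=x_0-(t_0+1)v$. For small $b>0$, $bZ$ is a subsolution of \eqref{eq}, and it lies below $u$ at time $t_0+1$ by Lemma \ref{pos}.

Choose $v_1,\dots,v_k\in\operatorname{int}\mathcal S$ whose convex hull $Q'$ contains $Q$ in its interior. By Lemma \ref{pos}, $u(s+1,\cdot)$ has a positive lower bound on $B_1$. Apply \eqref{leg} successively with the velocities $v_i$ and arbitrary durations $\tau_i\ge0$ of sum $t-k-1$. We find $\delta''>0$ such that
$$u(s+t,x)\ge\delta''\quad\text{for }t\ge k+1,\ x\in(t-k-1)Q'.$$
For fixed $R$ and large $t$, this region contains $[t-R,t]\times B_R(x)$ for all $x\in tQ$. Lemma \ref{stab}(2), applied to $u$ and $u^*$ in both orders, completes the proof of (b).

(c) For $c>c^*(\xi)$, use \eqref{up} with $p$ a suitable positive multiple of $\xi$. Now let $c<c'<c^*(\xi)$. We claim that $\Gamma(v)>0$ for some $v$ with $v\cdot\xi\ge c'$. Otherwise the Lagrange multiplier theorem for concave functions gives $\mu\ge0$ with $\Gamma(v)+\mu(v\cdot\xi-c')\le0$ for all $v$. By \eqref{dual}, $H(\mu\xi)\le\mu c'$. This contradicts $H(0)>0$ if $\mu=0$, and $c'<c^*(\xi)$ if $\mu>0$.

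Apply \eqref{leg} with this $v$, with $t_0=s$, and with all $x_0$ for which $x_0\cdot\xi$ is sufficiently negative. We get $u(s+t,x)\ge\delta'$ for $t\ge1$ and $x\cdot\xi\le c't-C$. Lemma \ref{stab}(2) again gives the conclusion.
\end{proof}

\section{Survival in the critical case}

In this section $f=a-u$, and we prove Theorem \ref{T4}. When $\lambda(a)>0$, the solution $u^*$ is denoted by $u^*[a]$. It is nondecreasing in $a$ by Lemma \ref{stab}(1).

\subsection{Recurrence}

\begin{proof}[Proof of Theorem \ref{T4}(a)]
Let $\tau_n=(4^n-1)/3$ and
$$b(t)=\sum_{n\ge1}2^n\Big(\cos\frac{2\pi(t-\tau_n)}{4^n}-\cos\frac{2\pi\tau_n}{4^n}\Big).$$
Each term vanishes at $t=0$, and the differentiated series converges uniformly. So $b'$ is almost periodic with mean zero. Take $a(t,x)=b'(t)-(K1)(x)$. Then $\Psi(t,s;a)1=e^{b(t)-b(s)}$, and $\lambda(a)=0$. The solution with constant initial value $w_0=\inf u_0$ solves $w'=(b'-w)w$, so
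$$\frac1{w(t)}=\frac{e^{-b(t)}}{w_0}+\int_0^te^{-(b(t)-b(t-r))}\,dr .$$
For $n\le k$ we have $\tau_k-\tau_n\in4^n\Z$. For $n>k$ the $n$th term of $b$ increases on $[0,\tau_k]$. Hence
$$b(\tau_k)-b(\tau_k-r)\ge\sum_{n\le k}2^n\Big(1-\cos\frac{2\pi r}{4^n}\Big)\ge0\qquad(0\le r\le\tau_k).$$
If $1/2\le r\le\tau_k$, some $n\le k$ satisfies $4^n/8\le r\le4^n/2$, and the corresponding term is at least $\sqrt r/4$. Therefore
$$1/w(\tau_k)\le1/w_0+\tfrac12+\int_0^\infty e^{-\sqrt r/4}dr\le1/w_0+33\quad\text{for all }k.$$
Since $u(\cdot;0,u_0)\ge w$, the claim follows.
\end{proof}

\subsection{Persistence in mean}

Solutions that depend only on $(t,x_1)$ solve the one-dimensional equation whose kernel is the marginal of $\kappa$. This kernel satisfies (H1) and has an exponential moment, and the value of $\lambda(a)$ is the same. Since every $u_0\in X^{++}$ lies above a positive constant, we may assume $N=1$.

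Fix $A\in(0,1]$ with $\int\kappa e^{2A|z|}<\infty$. By \eqref{Hb} and convexity, there is $C_0\ge1$ such that $H(\cdot;a)$ is $C_0$-Lipschitz on $[-A,A]$ whenever $\|a\|\le2$. Below, $0<\e\le A/8$.

\begin{definition}
An almost periodic $a$ is \emph{$\e$-admissible with speed $c\ne0$} if $G(p)=H(p;a)-cp$ has the following properties:
\begin{itemize}
\item $G\ge0$ on $\R$, and $G(q)=0$ for some $q$ with $0<|q|\le\e^2$;
\item on the segment from $0$ (included) to $q$ (excluded), $G$ is positive and not affine.
\end{itemize}
\end{definition}

If in addition $\|a\|\le2$, then $c$ is a subgradient of $H$ at $q$, and so
\begin{equation}\label{small}
|c|\le C_0,\qquad 0<\lambda(a)=G(0)\le2C_0\e^2 .
\end{equation}
To verify admissibility we use a condition that involves only five values of a function $G$ and is stable under small changes of them. For $0<r_1<r_2<r_3\le\e^2$ and $F(r)=G(-r)/r$, it reads
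\begin{equation}\label{C}
G(0)>0,\qquad F(r_2)<\min\{F(r_1),F(r_3)\},\qquad 2G(-r_1/2)<G(0)+G(-r_1).
\end{equation}

\begin{lemma}\label{crit}
\begin{itemize}
\item[(1)] If $G(p)=H(p;a)-cp$ satisfies \eqref{C} for some $c\in\R$, then $a+\nu$ is $\e$-admissible for all sufficiently small $\nu>0$.
\item[(2)] Let $\bar G$ be continuous and strictly convex on $[-r_3,0]$, with $\bar G(0)=0$. For each sufficiently small $\eta>0$, the function $\eta+\bar G$ satisfies \eqref{C} for some $r_1,r_2$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) By convexity of $G$, the sublevel sets of $F$ in $(0,\infty)$ are intervals. So $F$ attains its minimum, and does so only in $(r_1,r_3)$. Let $-q$ be the smallest minimizer, and let $c'=c-\min F$. The convex function $H(p;a)-c'p$ equals $r(F(r)-\min F)$ at $p=-r<0$. It thus has a local, hence global, minimum $0$ at $q$. It is positive on $(q,0]$ and not affine on $[-r_1,0]$. Finally, adding a small constant $\nu$ to $a$ preserves \eqref{C}, and $\min F$ is strictly increasing in $\nu$. So the speed is nonzero for all sufficiently small $\nu>0$.

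(2) Take $r_2=r_3/2$. Strict convexity gives $\bar G(-r_2)/r_2<\bar G(-r_3)/r_3$, so $F(r_2)<F(r_3)$ for small $\eta$. Since $F(r)\to\infty$ as $r\downarrow0$, any sufficiently small $r_1$ works.
\end{proof}

The next lemma is the inductive step of the construction.

\begin{lemma}\label{step}
Let $a$ be $\e$-admissible with speed $c$, let $\|a\|\le2$, and let $\theta>0$. For every sufficiently large $\ell$ there is an $\e/2$-admissible $\tilde a$ such that $\|\tilde a-a\|\le12C_0\e$ and
$$u^*[\tilde a]\ge u^*[a]-\theta\quad\text{outside}\quad E(\e,c,\ell)=\Big\{(t,x):\dist\Big(\frac{x-ct}{\ell},\tfrac12+\Z\Big)\le\e\Big\}.$$
\end{lemma}

\begin{proof}
After reflecting $x$ and the kernel if necessary, we may assume $q>0$. Write $\lambda=\lambda(a)=G(0)$.

\smallskip
\noindent{\bf Step 1.} {\it Choice of the strips.} The function $G$ is convex and strictly decreasing on $[-A,q]$. Its inverse $g:[0,G(-A)]\to[-A,q]$ is continuous, convex and strictly decreasing. We have $g(0)=q$ and $g(\lambda)=0$, and $g$ is not affine on $[0,\lambda]$.

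Let $d^*=2G(-2\e)$. Since $G$ is $2C_0$-Lipschitz on $[-A,A]$, we have $d^*\le12C_0\e$. By convexity, $d^*\le G(-4\e-q)<G(-A)$. For $0\le d\le d^*$ consider the $1$-periodic function
$$\chi(z)=d\,\Big(1-\frac2\e\dist\big(z,\tfrac12+\Z\big)\Big)_+ .$$
For $d=0$ we have $\int_0^1g(\chi)=q>0$. For $d=d^*$ we have $g(\chi)\le-2\e$ on a subset of $[0,1]$ of measure $\e/2$, so $\int_0^1g(\chi)\le q-\e^2\le0$. Fix $d$ such that $\int_0^1g(\chi)=0$. Then $g(d)<0$, that is, $d>\lambda$.

Choose $\omega_0\in(0,\lambda)$ so small that $\omega_0+d\le G(-A)$ and $g$ is not affine on $[\omega_0,\lambda]$. Define
\begin{equation}\label{gbar}
\bar g(\omega)=\int_0^1g(\omega+\chi(z))\,dz,\qquad0\le\omega\le\omega_0 .
\end{equation}
This function is continuous, convex and strictly decreasing, with $\bar g(0)=0$. It is in fact strictly convex. Suppose it were affine on $[\omega_1,\omega_2]$ with $\omega_1<\omega_2$. Then every convex function $g(\cdot+\chi(z))$ would be affine there. As $\chi$ takes all values in $[0,d]$, $g$ would be affine on $[\omega_1,\omega_2+d]\supset[\omega_0,\lambda]$, which is false.

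So the inverse $\bar G$ of $\bar g$ is strictly convex on $[\bar g(\omega_0),0]$, and $\bar G(0)=0$. Let $r_3=\min\{-\bar g(\omega_0),\e^2/4\}$. By Lemma \ref{crit}(2), fix $\eta\in(0,\e/2)$ such that $\eta+\bar G$ satisfies \eqref{C}. Define the almost periodic coefficient
$$a_\ell(t,x)=a(t,x)+\eta-\chi\big((x-ct)/\ell\big).$$

\noindent{\bf Step 2.} {\it For each $p\in[\bar g(\omega_0),0]$,}
\begin{equation}\label{hom}
\lim_{\ell\to\infty}\big(H(p;a_\ell)-cp\big)=\eta+\bar G(p).
\end{equation}
Let $\omega=\bar G(p)$ and $\e'>0$. Mollifying $g(\omega+\chi)$ gives a smooth $1$-periodic function $\pi$ with values in $[-A,q]$, with mean $p$, and with $|G(\pi)-\omega-\chi|\le\e'$. Apply Lemma \ref{mod} to $a$, with $P'=\pi$, $v=c$, $y=0$ and error $\e'$. Here $h=G$, so for large $\ell$,
$$L(a_\ell)V^-\ge(\omega+\eta-2\e')V^-,\qquad L(a_\ell)V^+\le(\omega+\eta+2\e')V^+ .$$
Since $P(\zeta)-p\zeta$ is periodic, the functions $\psi^\pm=e^{p(x-ct)}V^\pm$ belong to $\X^{++}$. Moreover
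$$e^{p(x-ct)}L(a_\ell)V^\pm=\big(L_p(a_\ell)-cp\big)\psi^\pm .$$
Using $\psi^\pm$ as test functions, we get $|H(p;a_\ell)-cp-\omega-\eta|\le2\e'$. This proves \eqref{hom}.

Consequently $H(p;a_\ell)-cp$ satisfies \eqref{C} for all large $\ell$. In particular $\lambda(a_\ell)>0$.

\smallskip
\noindent{\bf Step 3.} {\it The population between the strips.} For the coefficient $a+\eta$ we have $\Gamma(c)=\eta+\min G=\eta$. Apply Lemma \ref{bump} to $a+\eta$ with $v=c$ and $\mu=\eta/2$. The resulting $R$ and $\sigma$ do not depend on $\ell$. Since $Z\le1$, the function $w=\eta Z/2$ satisfies $w_t\le Kw+w(a+\eta-w)$.

Suppose that $\chi(\cdot/\ell)$ vanishes on $[y-R,y+R]$. Then $a_\ell=a+\eta$ on the support of $w$, so $w$ is an entire subsolution for $a_\ell$. Lemma \ref{stab}(1) with $s\to-\infty$ gives $u^*[a_\ell]\ge w$. For $\ell\ge4R/\e$ we conclude that
$$u^*[a_\ell]\ge\eta\sigma/2\quad\text{outside }E(3\e/4,c,\ell).$$
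Outside that set $a_\ell\ge a$, so $u^*[a_\ell]$ satisfies there the supersolution inequality for $a$. Both $u^*[a]$ and $u^*[a_\ell]$ are at most $4$. Let $R_1$ be the radius in Lemma \ref{stab}(2) for $f=a-u$, $\delta=\eta\sigma/2$, $M=4$ and $\theta$. It does not depend on $\ell$. If $\e\ell/4\ge(1+|c|)R_1$ and $(t,x)\notin E(\e,c,\ell)$, then $[t-R_1,t]\times B_{R_1}(x)$ does not meet $E(3\e/4,c,\ell)$. Hence $u^*[a_\ell](t,x)\ge u^*[a](t,x)-\theta$.

Finally take $\tilde a=a_\ell+\nu$, with $\nu\in(0,\e/2)$ given by Lemma \ref{crit}(1). Then $\tilde a$ is $\e/2$-admissible, $u^*[\tilde a]\ge u^*[a_\ell]$, and $\|\tilde a-a\|\le\max\{\e,d\}\le12C_0\e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(b)]
Let $\e_n=2^{-n}\e_0$, where $0<\e_0\le\min\{A/8,1/(24C_0)\}$. For a constant coefficient $\eta-1$ we have $H(p)=\eta+\int\kappa_p-1$, and $\int\kappa_p-1$ is strictly convex on $[-A,A]$ and vanishes at $0$. By Lemma \ref{crit}, $a_0\equiv\eta_0-1$ is $\e_0$-admissible for some $\eta_0\in(0,1)$. Clearly $u^*[a_0]\equiv\eta_0$.

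Apply Lemma \ref{step} repeatedly, with $\theta_n=2^{-n-2}\eta_0$ and $\ell_n\to\infty$. We obtain $\e_n$-admissible coefficients $a_n$ with speeds $c_n\ne0$ and $\|a_{n+1}-a_n\|\le12C_0\e_n$. The bound $\|a_n\|\le1+24C_0\e_0\le2$ is kept at every step. Put $E_n=E(\e_n,c_n,\ell_n)$ and $E=\bigcup_{n\ge0}E_n$. Then
$$u^*[a_n]\ge\eta_0/2\quad\text{outside }E,\text{ for all }n.$$

The uniform limit $a=\lim a_n$ is almost periodic, and $\lambda(a)=\lim\lambda(a_n)=0$ by \eqref{small}. Since $u^*[a_n]\le3$, the solution for $a_n$ with initial value $3$ lies above $u^*[a_n]$. By Gronwall's inequality, these solutions converge on bounded time intervals to the corresponding solution for $a$. With \eqref{basic}, we obtain for the coefficient $a$
$$u(t,x;0,u_0)\ge\frac{\eta_0}{2}\min\Big\{1,\frac{\inf u_0}3\Big\}\qquad\text{for }t\ge0,\ (t,x)\notin E .$$

It remains to estimate the density of $E$. Parametrize a horizontal or vertical half-line by arclength $\tau\ge0$. Along it, $(x-c_nt)/\ell_n=z_n+\alpha_n\tau$. Here $\alpha_n\ne0$ because $c_n\ne0$, and $z_n\to0$ because $|c_n|\le C_0$. The set of $\tau\in[0,T]$ that correspond to points of $E_n$ has measure at most $2\e_n(T+1/|\alpha_n|)$. If $|z_n|\le1/8$, this set is empty unless $|\alpha_n|T\ge1/4$, so its measure is at most $10\e_nT$ for every $T$. Each of the finitely many other $E_n$ has upper density at most $2\e_n$. Thus $E$ has upper density at most $10\sum_n\e_n=20\e_0$. Since $\e_0$ can be taken arbitrarily small, the theorem follows.
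\end{proof}

\end{document}
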